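\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{knthm}{Kim--Neckrasov Theorem}
\newtheorem*{dmthm}{Dani--Margulis Theorem}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\Leb}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Twisted approximation by quadratic forms]
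{Twisted Diophantine Approximation by Quadratic Forms:
Optimal Exponents in Oppenheim's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J83, 11J25, 11E20, 11N37}

\begin{document}

\begin{abstract}
We fix an irrational indefinite quadratic form and ask how fast its values
at integer points approach almost every real number. We find the exact
exponent for every form that is the sum of an anisotropic rational binary
form and a real diagonal form, with no Diophantine assumption on the
coefficients. The exponent is given by the homogeneous lattice-point counts
that govern linear twisted approximation. In particular, for every
irrational $\alpha>0$, the values of $x^2+y^2-\alpha z^2$ approach almost
every real number with the best possible exponent $1$. In $n$ variables we
obtain explicit forms with algebraic coefficients that attain the optimal
exponent $n-2$. We also compute the Hausdorff dimension of the better
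approximable numbers.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Throughout, $|\cdot|$ is the supremum norm, $\|\cdot\|$ is the distance to
the nearest integer, and $\Leb$ is Lebesgue measure on $\R$.

In twisted Diophantine approximation the coefficients of an inequality are
prescribed and only the target is random. Consider a linear form with
coefficient vector $\ba\in\R^s$. Kurzweil \cite{Kur55} found the measure of
the set of $\xi$ for which
\begin{equation}\label{eq:linear}
 \|\ba\cdot\bq-\xi\|<\psi(|\bq|)
 \quad\text{for infinitely many }\bq\in\Z^s,
\end{equation}
provided that $\ba$ is badly approximable. Bugeaud and Laurent \cite{BL05}
determined the almost-sure exponent for every $\ba$. Fuchs and Kim
\cite{FK16} gave an exact criterion when $s=1$. Recently Kim and Neckrasov
\cite{KN26} gave one for all matrices. For a single linear form it uses
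\begin{align*}
 N_{\ba}(r,T)&:=\#\{(p,\bq)\in\Z\times\Z^s:
     |\ba\cdot\bq-p|\le r,\ |\bq|\le T\},\\
 M_{\ba}(r,T)&:=\frac{rT^s}{N_{\ba}(r,T)}.
\end{align*}

\begin{knthm}
Let $\psi$ be positive and non-increasing, with
$\psi(2^{j+1})\le\varrho\,\psi(2^j)$ for some $\varrho<1$ and all large $j$.
Then \eqref{eq:linear} holds for almost all $\xi$ if
$\sum_jM_{\ba}(\psi(2^j),2^j)$ diverges, and for almost no $\xi$ if it
converges.
\end{knthm}

The corresponding problem in degree two is a quantitative form of
Oppenheim's conjecture. Let $Q$ be a nondegenerate indefinite quadratic form
in $n\ge3$ variables. Call $Q$ \emph{irrational} if it is not a multiple of
a rational form. Margulis \cite{Mar89} proved that $Q(\Z^n)$ is then dense
in $\R$. The rate at which it approaches $\xi$ is measured by
\[
 w_Q(\xi):=\sup\bigl\{v:\ |Q(\bx)-\xi|<|\bx|^{-v}
 \text{ for infinitely many }\bx\in\Z^n\bigr\}.
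\]
One expects about $T^{n-2}$ vectors with $|\bx|\le T$ to give values in a
unit interval, so the natural exponent is $n-2$.

This exponent is known when the \emph{form} is random. It was obtained for
almost every ternary form by Ghosh, Gorodnik and Nevo \cite{GGN20}, and in
all dimensions by Athreya and Margulis \cite{AM18}; see also \cite{KY20}.
Rational forms with a random shift of the variables are treated in
\cite{GKY23}. For the family $x^2+\beta y^2-\alpha z^2$, with $\beta$ fixed,
$\alpha$ random and $\xi=0$, Bourgain \cite{Bou16} obtained the exponent
$2/5$, and the exponent $1$ under the Lindel\"of hypothesis.

Much less is known for a \emph{prescribed} form. Lindenstrauss and Margulis
\cite{LM14} proved a logarithmic rate for ternary forms. Polynomial rates
under Diophantine conditions are due to Buterus, G\"otze, Hille and Margulis
\cite{BGHM22} for $n\ge5$, and to Lindenstrauss, Mohammadi, Wang and Yang
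\cite{LMWY25} in low dimensions. These results apply to individual targets,
but their exponents are far from $n-2$.

\begin{question}
For a prescribed irrational form $Q$, such as $x^2+y^2-\sqrt2z^2$, what is
$w_Q(\xi)$ for almost every $\xi$?
\end{question}

We answer this question for a class of forms that contains the example. To
our knowledge, the optimal exponent had not previously been established for
almost every target for any explicit irrational ternary form.

\subsection{The main theorem}

Let $s\ge1$ and $n=s+2$. We consider indefinite forms
\begin{equation}\label{eq:Q}
 Q(\by,\bz)=B(\by)+P(\bz),\qquad
 P(\bz)=\alpha_1z_1^2+\dots+\alpha_sz_s^2,
\end{equation}
where $\by\in\Z^2$, $\bz\in\Z^s$, and
\begin{itemize}
\item $B$ is an integral binary form whose discriminant is not a square;
\item $\alpha_1,\dots,\alpha_s$ are nonzero real numbers, not all rational.
\end{itemize}
Such a form is nondegenerate and irrational.

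For $I\subset\{1,\dots,s\}$, put $\ba_I=(\alpha_i)_{i\in I}$ and write
$N_I=N_{\ba_I}$ and $M_I=M_{\ba_I}$. We always take $0<r<1/2$, so that
$N_\varnothing=1$ and $M_\varnothing(r,T)=r$. Define
\begin{equation}\label{eq:cM}
 \cM(r,T):=\min_I\,T^{s-|I|}M_I(r,T^2)
 =\min_I\frac{rT^{s+|I|}}{N_I(r,T^2)},
\end{equation}
and set
\[
 \cV:=\Bigl\{v>0:\ \limsup_{T\to\infty}
   \frac{\log\cM(T^{-v},T)}{\log T}\ge0\Bigr\},
 \qquad w(\ba):=\sup\cV.
\]
We shall see that $1\le w(\ba)\le s$.

\begin{thm}\label{thm:main}
Let $Q$ be any indefinite form of the shape \eqref{eq:Q}. Then
\[
 w_Q(\xi)=w(\ba)\qquad\text{for almost every }\xi\in\R.
\]
\end{thm}

\begin{rem}[The meaning of $\cM$]
Replace the squares $z_i^2$, $i\in I$, by arbitrary integers of size at most
$T^2$. The $r$-neighbourhood of the resulting points modulo one has measure
$O(M_I(r,T^2))$. The other variables produce $O(T^{s-|I|})$ translates of
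this set. So each $I$ gives an obstruction to approximation, coming from the
linear theory. The theorem says that these obstructions determine the
exponent. In particular, the exponent does not depend on $B$.
\end{rem}

\begin{rem}[Scope]\label{rem:scope}
Let $Q'=c\,Q\circ g$ with $c\in\R^\times$ and $g\in\mathrm{GL}_n(\Q)$. If
$\ell$ is a positive integer with $\ell g$ integral, then
$w_Q(\ell^2\xi/c)\ge w_{Q'}(\xi)$. The same holds with the two forms
exchanged, so they have the same almost-sure exponent. Theorem~\ref{thm:main}
therefore covers every irrational indefinite diagonal form with two
coefficients whose ratio is rational and is not minus a rational square. It
also covers every form rationally equivalent to one of these.

The theorem does not cover all quadratic forms. It also gives an exponent
and not a series criterion. Both limitations are discussed in
Section~\ref{sec:conclusion}.
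\end{rem}

\subsection{Applications}

Part~I evaluates $w(\ba)$ in several cases.

\medskip
\noindent\emph{Ternary forms.}
For \emph{every} irrational $\alpha>0$, every $\eps>0$ and almost every
$\xi$, the inequality
\[
 |x^2+y^2-\alpha z^2-\xi|<\max\{|x|,|y|,|z|\}^{-1+\eps}
\]
has infinitely many integer solutions. With $-1-\eps$ in place of $-1+\eps$
it has only finitely many. See Corollary~\ref{cor:ternary}.

\medskip
\noindent\emph{Forms in more variables.}
The exponent equals $n-2$ whenever $\ba$ is nonsingular. The same holds
whenever $1,\alpha_1,\dots,\alpha_s$ are algebraic and linearly independent
over $\Q$. See Corollary~\ref{cor:optimal}. For example, the almost-sure
exponent of
\[
 x_1^2+x_2^2-\sqrt2\,x_3^2-\sqrt3\,x_4^2+\sqrt5\,x_5^2
\]
is $3$. In contrast, if $s\ge2$ and all $\alpha_i$ are integer multiples of
one irrational number, the exponent is $2$
(Corollary~\ref{cor:pencil}).

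\medskip
\noindent\emph{Hausdorff dimension.}
When the exponent is $n-2$, the set $\{\xi:w_Q(\xi)\ge v\}$ has dimension
$(n-2)/v$ for every $v>n-2$ (Corollary~\ref{cor:dimension}).

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

The upper bound is a covering argument. For the lower bound, fix a short
interval $J$. Let $G$ be the $\delta$-neighbourhood of the values
$Q(\bx)\in J$ with $|\bx|\le T$. We show that $\Leb(G)\gg\Leb(J)$ at
suitable scales $T$, with $\delta$ close to $T^{-w(\ba)}$. To do so we
estimate the number of these vectors $\bx$ in two ways.

From below, we use the following consequence of Ratner's theory
\cite[Corollary~5]{DM93}; see also \cite[\S2]{EMM98}.

\begin{dmthm}
Let $Q$ be a nondegenerate, indefinite and irrational quadratic form in
$n\ge3$ variables. There is $\lambda>0$, depending only on $Q$, such that
for every bounded open interval $J$,
\[
 \liminf_{T\to\infty}T^{-(n-2)}
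 \#\{\bx\in\Z^n:|\bx|\le T,\ Q(\bx)\in J\}\ge\lambda\Leb(J).
\]
\end{dmthm}

From above, we prove that the same number is at most
\begin{equation}\label{eq:intro-upper}
 C\,\Leb(G)\,T^{s}+o(T^s),
\end{equation}
with $C$ independent of $J$. The lower bound needs no error term and uses
nothing at small scales. All small-scale information is in
\eqref{eq:intro-upper}.

It is essential that $C$ does not grow with $T$. The integer $k=B(\by)$ can
have many representations, and bounding their number pointwise would lose an
unbounded factor. Instead we regard
\[
 a_k\approx\#\{\bz:P(\bz)+k\in G\}
\]
as a sequence to be sifted. We show that it is equidistributed among the
multiples of each $d\le T^\theta$, whatever the set $G$ may be. An
upper-bound sieve of the type used by Erd\H os \cite{Erd52}, Wolke
\cite{Wol71} and Shiu \cite{Shi80} then averages the representation numbers
with only a constant loss.

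The equidistribution follows from a mean value estimate for Weyl sums. It
begins with the usual reduction of differences of squares to a linear
counting problem, familiar from work on pair correlation \cite{RS98,HB10}.
That reduction loses a factor $T^\eps$. We turn the loss into a power saving
by comparing each frequency with its small multiples. The same comparison
removes the modulus $d$, and it requires no Diophantine condition.

\medskip
\noindent\textbf{Organization.}
Sections~\ref{sec:optimal} and~\ref{sec:dimension} contain the applications.
Section~\ref{sec:counting} proves the upper bound for the exponent.
Section~\ref{sec:mean} treats the Weyl sums, and Section~\ref{sec:sieve} the
sieve. Section~\ref{sec:lower} completes the proof, and
Section~\ref{sec:conclusion} lists open problems.

\medskip
\noindent\textbf{Conventions.}
Implied constants may depend on $Q$. Other dependences are indicated. We
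write $e(t)=e^{2\pi it}$ and $\widehat g(t)=\int g(y)e(-ty)\,dy$. The
divisor function is $\tau$, and we use $\tau(k)\ll_\eps k^\eps$ freely. A
\emph{box} is a product of $s$ intervals of integers.

\part{Applications}

\section{Evaluation of the exponent}\label{sec:optimal}

We use a standard fact. If $q$ is the denominator of a convergent of an
irrational number $\theta$, then any $q$ consecutive multiples of $\theta$
are $1/(2q)$-separated modulo one. Hence, uniformly for $t\in\R$ and
$V\ge q$,
\begin{equation}\label{eq:cf}
 \#\{u\in\Z:|u|\le V,\ \|u\theta+t\|\le1/q\}\ll V/q.
\end{equation}

\begin{prop}\label{prop:range}
We have $1\in\cV\subset(0,s]$. In particular, $1\le w(\ba)\le s$.
\end{prop}

\begin{proof}
The choice $I=\varnothing$ gives $\cM(T^{-v},T)\le T^{s-v}$, so
$\cV\subset(0,s]$.

Suppose that $\alpha_j$ is irrational, and let $T$ be a large convergent
denominator of $\alpha_j$. If $j\in I$, fix all coordinates of $\bq$ except
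the $j$-th and apply \eqref{eq:cf}. This gives
$N_I(1/T,T^2)\ll T^{2|I|-1}$. If $j\notin I$, then $|I|\le s-1$, and we use
the trivial bound $N_I(1/T,T^2)\ll T^{2|I|}$. In both cases
$N_I(1/T,T^2)\ll T^{s+|I|-1}$. Thus $\cM(1/T,T)\gg1$, and $1\in\cV$.
\end{proof}

Taking $s=1$ gives the ternary case.

\begin{cor}\label{cor:ternary}
Let $B$ be an integral binary form with non-square discriminant, and let
$\alpha$ be irrational. If $Q=B(x,y)+\alpha z^2$ is indefinite, then
$w_Q(\xi)=1$ for almost every $\xi$.
\end{cor}

In more variables, the exponent is maximal as soon as Dirichlet's theorem
for the linear form $\ba\cdot\bq$ cannot be improved by a power.

\begin{cor}\label{cor:optimal}
Let $Q$ be as in Theorem~\ref{thm:main}. Suppose that for every $\eps>0$
there are arbitrarily large $T$ such that
\begin{equation}\label{eq:not-very-singular}
 \|\ba\cdot\bq\|>T^{-s-\eps}
 \qquad\text{for all }\bq\in\Z^s\text{ with }0<|\bq|\le T.
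\end{equation}
Then $w_Q(\xi)=n-2$ for almost every $\xi$. The hypothesis holds if $\ba$ is
nonsingular. It also holds if $1,\alpha_1,\dots,\alpha_s$ are algebraic and
linearly independent over $\Q$.
\end{cor}

\begin{proof}
Let $T$ satisfy \eqref{eq:not-very-singular}. Cover
$[-T^{-s},T^{-s}]\times[-T^2,T^2]^I$ by $O(T^{|I|+\eps})$ translates of
$[0,T^{-s-\eps}]\times[0,T]^I$. By \eqref{eq:not-very-singular}, each
translate contains at most one point $(\ba_I\cdot\bq-p,\bq)$. Hence
$N_I(T^{-s},T^2)\ll T^{|I|+\eps}$ for every $I$, and
$\cM(T^{-s},T)\gg T^{-\eps}$. Thus $s\in\cV$, and $w(\ba)=s=n-2$.

Nonsingularity means that for some $c>0$ and arbitrarily large $T$ we have
$\|\ba\cdot\bq\|\ge cT^{-s}$ whenever $0<|\bq|\le T$. This implies the
hypothesis. In the algebraic case, Schmidt's theorem \cite{Sch70} gives
$\|\ba\cdot\bq\|\gg_\eps|\bq|^{-s-\eps}$ for all $\bq\ne0$, which also
implies it.
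\end{proof}

\begin{cor}\label{cor:pencil}
Let $Q$ be as in Theorem~\ref{thm:main}, with $s\ge2$ and
$\alpha_i=c_i\theta$, where $\theta$ is irrational and the $c_i$ are
integers. Then $w_Q(\xi)=2$ for almost every $\xi$.
\end{cor}

\begin{proof}
There are $\gg T^{2s-2}$ vectors $\bq$ with $|\bq|\le T^2$ and
$\sum c_iq_i=0$. Taking $I=\{1,\dots,s\}$ gives $\cM(r,T)\ll rT^2$, so
$w(\ba)\le2$.

Now let $T^2$ be a large convergent denominator of $\theta$. For
$I\ne\varnothing$, \eqref{eq:cf} gives $N_I(T^{-2},T^2)\ll T^{2|I|-2}$. The
term of \eqref{eq:cM} indexed by $I$, with $r=T^{-2}$, is therefore
$\gg T^{s-|I|}\ge1$. The term with $I=\varnothing$ is $T^{s-2}\ge1$. Hence
$2\in\cV$.
\end{proof}

For instance, $x^2+y^2-\theta(z^2+u^2)$ has the optimal exponent $2$ for
every irrational $\theta>0$.

\section{Hausdorff dimension}\label{sec:dimension}

\begin{cor}\label{cor:dimension}
Let $Q$ be as in Theorem~\ref{thm:main}. For every $v>w(\ba)$,
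\[
 \frac{w(\ba)}{v}\le\dim_H\{\xi\in\R:w_Q(\xi)\ge v\}\le\frac{n-2}{v}.
\]
In the situations of Corollaries~\ref{cor:ternary} and~\ref{cor:optimal},
the dimension is $(n-2)/v$.
\end{cor}

\begin{proof}
Since $B$ is integral, each $\bz$ gives only $O_R(1)$ values of $Q$ in
$[-R,R]$. So the vectors with $|\bx|\le2^j$ give $O_R(2^{js})$ values there.
Let $0<v'<v$. If $w_Q(\xi)\ge v$ and $|\xi|\le R-1$, then for infinitely
many $j$ the number $\xi$ is within $2^{-(j-1)v'}$ of one of these values.
The Hausdorff--Cantelli lemma bounds the dimension by $s/v'$. Let $v'\to v$.

For the lower bound we use the mass transference principle
\cite[Theorem~2]{BV06} in the following form. Let $0<t<1$, and consider a
sequence of intervals whose radii $\rho_i$ tend to zero. If the concentric
intervals of radii $\rho_i^t$ have a conull limsup set, then the limsup set
of the original intervals has infinite $t$-dimensional Hausdorff measure.

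Apply this to the intervals with centres $Q(\bx)$ and radii $|\bx|^{-v}$,
with $t=v'/v$ and $0<v'<w(\ba)$. The hypothesis holds by
Theorem~\ref{thm:main}. Let $v'\to w(\ba)$.
\end{proof}

\part{Proof of the main theorem}

\section{Lattice counts and the upper bound}\label{sec:counting}

The two lemmata of this section are elementary relatives of the estimates
in \cite[\S\S5 and~7]{KN26}.

\begin{lem}\label{lem:doubling}
For $V>0$ and $\mu\ge1$, we have $N_I(r,\mu V)\ll\mu^{|I|}N_I(r,V)$.
\end{lem}

\begin{proof}
The points $(\ba_I\cdot\bq-p,\bq)$ form a lattice. Cover
$[-r,r]\times[-\mu V,\mu V]^I$ by $O(\mu^{|I|})$ translates of
$[0,r]\times[0,V]^I$. If a translate contains a lattice point, subtracting
that point maps the lattice points of the translate injectively into
$[-r,r]\times[-V,V]^I$.
\end{proof}

\begin{lem}\label{lem:cover}
Let $T\ge1$. In any interval of length one, the set of $\xi$ lying within
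$r$ of some $Q(\bx)$ with $|\bx|\le T$ has measure $O(\cM(r,T))$.
\end{lem}

\begin{proof}
Fix $I$. Choose a maximal set $S\subset\Z^I\cap[-T^2,T^2]^I$ such that
$\|\ba_I\cdot(\bq-\bq')\|>2r$ for distinct $\bq,\bq'\in S$. Let $S_0$ be the
set of $\bu\in\Z^I$ with $|\bu|\le T^2$ and $\|\ba_I\cdot\bu\|\le r$. It has
$N_I(r,T^2)$ elements. The sets $\bq+S_0$, for $\bq\in S$, are disjoint and
lie in $[-2T^2,2T^2]^I$. Therefore
\[
 \#S\ll\frac{T^{2|I|}}{N_I(r,T^2)}.
\]

Modulo one, $Q(\bx)$ equals $\ba_I\cdot\bu+\sum_{i\notin I}\alpha_iz_i^2$,
where $\bu=(z_i^2)_{i\in I}$. By maximality, $\ba_I\cdot\bu$ is within $2r$
of $\ba_I\cdot\bq$ modulo one for some $\bq\in S$. The set in question is
thus covered, modulo one, by $O(T^{s-|I|}\#S)$ intervals of length $6r$. Its
measure is $O(T^{s-|I|}M_I(r,T^2))$. Now minimize over $I$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
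Let $v>w(\ba)$. There is $\eta>0$ such that $\cM(T^{-v},T)\le T^{-\eta}$ for
all large $T$. Apply Lemma~\ref{lem:cover} with $T=2^j$ and $r=2^{-jv}$. By
the Borel--Cantelli lemma, for almost every $\xi$ and all large $j$,
\[
 |Q(\bx)-\xi|>2^{-jv}\qquad\text{whenever }|\bx|\le2^j.
\]
Hence $w_Q(\xi)\le v$ almost everywhere. Let $v\to w(\ba)$.
\end{proof}

\section{A mean value estimate and a level of distribution}\label{sec:mean}

For a box $\cB$, put
\[
 F_\cB(t):=\sum_{\bz\in\cB}e(tP(\bz)).
\]
The next estimate bounds a mean value at scale $T$ by lattice counts at a
smaller scale $U$. The gap between the two scales yields a saving $K$ and
allows a denominator $d$.

\begin{lem}\label{lem:mean}
Let $U\ge2$ and $U^{-s}\le r<1/2$. Let $d,K$ be positive integers, and
suppose that $dKU\le T\le U^2$. For every box $\cB\subset[-T,T]^s$ and every
$\eps>0$,
\[
 \sum_{1\le h\le1/(Kr)}|F_\cB(h/d)|^2
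 \ll_\eps\frac{T^{2s}U^\eps}{K\,\cM(r,U)}.
\]
\end{lem}

\begin{proof}
The value of $\eps$ may change by a bounded factor from line to line. Write
$\gamma_V(t)=\min\{1,(V\|t\|)^{-1}\}$.

\smallskip
\noindent\emph{Step 1: passing to multiples of the frequency.}
For an interval of integers $Z\subset[-T,T]$, Weyl differencing gives
\[
 \Bigl|\sum_{z\in Z}e(tz^2)\Bigr|^2
 \le\sum_{|a|\le2T}\min\Bigl\{2T+1,\frac1{2\|2at\|}\Bigr\}
 \ll T\sum_{0\le a\le4T}\gamma_T(at).
\]
If $j$ is an integer with $1\le j\le T/U$, then $U\|jt\|\le T\|t\|$, and so
$\gamma_T(t)\le\gamma_U(jt)$. We take $j=d\ell$ with $1\le\ell\le K$. For
each such $\ell$ this gives
\[
 |F_\cB(h/d)|^2\ll T^{2s}\prod_{i=1}^sW(\ell h\alpha_i),
 \qquad
 W(t):=\frac1T\sum_{0\le a\le4T}\gamma_U(at).
\]
Average over $\ell$ and sum over $h$. An integer $k\le1/r\le U^s$ has
$O_\eps(U^\eps)$ representations $k=\ell h$. Therefore
\begin{equation}\label{eq:step1}
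 \sum_{1\le h\le1/(Kr)}|F_\cB(h/d)|^2
 \ll_\eps\frac{T^{2s}U^\eps}{K}\,\Sigma,
 \qquad
 \Sigma:=\sum_{1\le k\le1/r}\prod_{i=1}^sW(k\alpha_i).
\end{equation}

\smallskip
\noindent\emph{Step 2: a trigonometric majorant.}
For a positive integer $V$, let
\[
 \Phi_V(t)=V^{-2}\Bigl|\sum_{0\le j<V}e(jt)\Bigr|^2.
\]
We have $\Phi_V(t)\ge4/\pi^2$ when $\|t\|\le1/(2V)$. The Fourier
coefficients of $\Phi_V$ lie in $[0,1/V]$ and vanish outside $(-V,V)$. Given
$t$, consider the largest power of two not exceeding
$\min\{U,1/(2\|t\|)\}$. Its contribution alone shows that
\[
 \gamma_U(t)\ll\sum_{V=2^j\le U}\frac VU\,\Phi_V(t)
 =\sum_{|b|\le U}c_b\,e(bt),
 \qquad0\le c_b\ll\frac{\log U}{U}.
\]
Consequently
\[
 W(t)\ll\sum_{|u|\le4TU}\omega(u)e(ut),
 \qquad
 \omega(u):=\frac1T\sum_{\substack{0\le a\le4T,\ |b|\le U\\ab=u}}c_b.
\]
The coefficients $\omega(u)$ are nonnegative. Since $U\le T\le U^2$, they
satisfy
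\begin{equation}\label{eq:omega}
 \omega(0)\ll_\eps\frac{U^\eps}{U},
 \qquad
 \omega(u)\ll_\eps\frac{U^\eps}{TU}\quad(u\ne0).
\end{equation}

\smallskip
\noindent\emph{Step 3: reduction to lattice counts.}
Let $\Psi(t)=t^{-2}\sin^2(\pi t/2)$. Then $\Psi\ge0$, and $\Psi\ge1$ on
$[-1,1]$. Its Fourier transform is bounded, nonnegative and supported in
$[-1/2,1/2]$. By Poisson summation,
\[
 0\le\sum_{k\in\Z}\Psi(rk)e(kt)\ll r^{-1}\#\{p\in\Z:|t-p|\le r\}.
\]
Insert the weight $\Psi(rk)$ in $\Sigma$, extend the sum to all $k\in\Z$,
and use the majorant from Step~2. We obtain
\[
 \Sigma\ll r^{-1}\sum_{|\bu|\le4TU}\ \prod_{i=1}^s\omega(u_i)\cdot
 \#\{p\in\Z:|\ba\cdot\bu-p|\le r\}.
\]
Group the vectors $\bu$ by the set $I$ of their nonzero coordinates. By
\eqref{eq:omega} and Lemma~\ref{lem:doubling},
\begin{align*}
 \Sigma
 &\ll_\eps U^\eps r^{-1}\sum_IU^{-(s-|I|)}(TU)^{-|I|}N_I(r,4TU)\\
 &\ll U^\eps\sum_I\frac{N_I(r,U^2)}{r\,U^{s+|I|}}
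 \ll\frac{U^\eps}{\cM(r,U)}.
\end{align*}
Together with \eqref{eq:step1}, this proves the lemma.
\end{proof}

Fix a smooth function $\varphi\ge0$ supported in $[-1,1]$, with integral
one. Put $\varphi_\delta(t)=\delta^{-1}\varphi(t/\delta)$. The following
estimate is uniform in the set $G$, which will later be built from the
values of $Q$ itself.

\begin{prop}\label{prop:level}
Let $0<\sigma<1/2$ and $3\sigma<v\le s$. Let $U$ be sufficiently large, and
assume that
\begin{equation}\label{eq:good-scale}
 \cM(U^{-v},U)\ge U^{-\sigma/4}.
\end{equation}
Put
\begin{equation}\label{eq:parameters}
 T=U^{1+2\sigma},\qquad\delta=U^{-v+3\sigma}.
\end{equation}
Let $G$ be a measurable subset of an interval of length one, and let
$g=\mathbf1_G*\varphi_\delta$. Then, for every box $\cB\subset[-T,T]^s$ and
every positive integer $d\le U^\sigma$,
\[
 \sum_{k\in d\Z}\ \sum_{\bz\in\cB}g(P(\bz)+k)
 =\frac{\Leb(G)\,\#\cB}{d}+O_\sigma\bigl(T^sU^{-\sigma/4}\bigr).
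\]
\end{prop}

\begin{proof}
By Poisson summation, the left-hand side equals
\[
 \frac1d\sum_{h\in\Z}\widehat{\mathbf1_G}(h/d)\,
 \widehat\varphi(\delta h/d)\,F_\cB(h/d).
\]
The term $h=0$ is the main term. Since $G$ lies in an interval of length
$d$, Parseval's identity gives
\[
 \frac1d\sum_{h\in\Z}|\widehat{\mathbf1_G}(h/d)|^2=\Leb(G)\le1.
\]
By the Cauchy--Schwarz inequality and the symmetry $h\mapsto-h$, it is
enough to show that
\begin{equation}\label{eq:enough}
 \sum_{h\ge1}|\widehat\varphi(\delta h/d)|^2|F_\cB(h/d)|^2
 \ll_\sigma T^{2s}U^{-\sigma/2}.
\end{equation}

Take $r=U^{-v}$ and $K=\lfloor U^\sigma\rfloor$, so that
$dKU\le T\le U^2$. Put $H=1/(Kr)$. Lemma~\ref{lem:mean} with
$\eps=\sigma/4$, combined with \eqref{eq:good-scale}, bounds the terms with
$h\le H$ by $O_\sigma(T^{2s}U^{-\sigma/2})$.

If $h>H$, then $\delta h/d\ge U^\sigma$. Also $d/\delta\le U^{s}$. The rapid
decay of $\widehat\varphi$ therefore gives
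\[
 \sum_{h>H}|\widehat\varphi(\delta h/d)|^2\ll_\sigma U^{-\sigma}.
\]
With the trivial bound $|F_\cB|\ll T^s$, this proves \eqref{eq:enough}.
\end{proof}

\section{The sieve estimate}\label{sec:sieve}

The first lemma is a version of the bounds in \cite{Erd52,Wol71,Shi80} and
is proved by their method. We give the argument because we need an absolute
error term.

\begin{lem}\label{lem:sieve}
Let $f$ be a multiplicative function with $0\le f\le\tau$ and
\begin{equation}\label{eq:prime-sum}
 \sum_{p\le y}\frac{f(p)}p\le\log\log y+O_f(1)\qquad(y\ge2),
\end{equation}
where $p$ runs over primes. Let $0<\theta\le1$, let $X$ be large in terms of
$\theta$, and put $D=X^\theta$. Suppose that $b_k\ge0$ for $1\le k\le X$,
and that $A,E\ge0$ satisfy
\[
 \Bigl|\sum_{d\mid k}b_k-\frac Ad\Bigr|\le E\qquad(1\le d\le D).
\]
Then
\[
 \sum_{k\le X}f(k)b_k\ll_{f,\theta}A+DE.
\]
\end{lem}

\begin{proof}
Constants in this proof may depend on $f$ and $\theta$. Put
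\[
 Y=D^{1/4},\qquad C_0=2^{8/\theta},\qquad\Lambda=1+\log C_0.
\]
We start with two estimates.

Let $2\le y\le Y^{1/2}$. Selberg's weights \cite[Chapter~6]{IK04} are real
numbers $\lambda_d$, $d\le y$, with $\lambda_1=1$, $|\lambda_d|\le1$ and
$\sum\lambda_d\lambda_{d'}/[d,d']\le1/\log y$. If $c$ has no prime factor
up to $y$, then $(\sum_{d\mid c}\lambda_d)^2=1$. For $u\le Y$ we have
$u[d,d']\le D$, and hence
\begin{equation}\label{eq:selberg}
 \sum_{\substack{c\le X/u\\p\mid c\,\Rightarrow\,p>y}}b_{uc}
 \le\frac{A}{u\log y}+EY.
\end{equation}

Next let $y\ge2$, $0\le\beta\le1/4$ and $\beta\log y\le2\Lambda$. Then
\[
 \sum_{p\le y}\frac{f(p)(p^\beta-1)}p\ll\beta\sum_{p\le y}\frac{\log p}p\ll1.
\]
Higher powers of $p$ contribute $O(p^{-3/2})$ to the Euler factor at $p$ of
the series below. So \eqref{eq:prime-sum} gives
\begin{equation}\label{eq:rankin}
 \sum_{\substack{u\ge1\\p\mid u\,\Rightarrow\,p\le y}}
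 \frac{f(u)}{u^{1-\beta}}\ll\log y.
\end{equation}

Now list the prime-power components of $k$ in increasing order of the
primes. Let $u$ be the longest initial product that does not exceed $Y$, and
write $k=uc$. Then $f(k)=f(u)f(c)$. If $c>1$, let $p^\nu$ be the first
component of $c$. Thus $up^\nu>Y$, and all prime factors of $u$ are smaller
than $p$. There are four cases.

\smallskip
\noindent\emph{Case 1: $c=1$ or $p>Y^{1/2}$.}
Here $c$ has at most $8/\theta$ prime factors, counted with multiplicity, so
$f(c)\le C_0$. Apply \eqref{eq:selberg} with $y=Y^{1/2}$, and
\eqref{eq:rankin} with $y=Y$ and $\beta=0$. The contribution is
\[
 \ll\sum_{u\le Y}f(u)\Bigl(\frac A{u\log Y}+EY\Bigr)\ll A+EY^2\log Y.
\]

\smallskip
\noindent\emph{Case 2: $p\le Y^{1/2}$ and $u\le Y^{1/2}$.}
Then $p^\nu>Y^{1/2}$. The least power of $p$ exceeding $Y^{1/2}$ divides
$k$. It is at most $Y$ and at least $p^2$. The sum of the reciprocals of
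these prime powers is at most
\[
 \sum_p\min\{Y^{-1/2},p^{-2}\}\ll Y^{-1/4}.
\]
Since $f(k)\ll Y^{1/4}$ for $k\le X$, the contribution is $O(A+EY^{5/4})$.

\smallskip
\noindent\emph{Case 3: $p\le e^{8\Lambda}$ and $u>Y^{1/2}$.}
The divisor $u\le Y$ is composed of primes from a fixed finite set. Over all
such $u$,
\[
 \sum u^{-1}\le Y^{-1/4}\sum u^{-1/2}\ll Y^{-1/4}.
\]
The contribution is again $O(A+EY^{5/4})$.

\smallskip
\noindent\emph{Case 4: $e^{8\Lambda}<p\le Y^{1/2}$ and $u>Y^{1/2}$.}
Define the integer $t\ge2$ by $Y^{1/(t+1)}<p\le Y^{1/t}$. Then
$t<(\log Y)/(8\Lambda)$, and in particular $Y^{1/(t+1)}\ge2$. The number $c$
has at most $4(t+1)/\theta\le8t/\theta$ prime factors, so
$f(c)\le C_0^t\le Y^{1/8}$.

Apply \eqref{eq:rankin} with $y=Y^{1/t}$ and $\beta=2\Lambda t/\log Y$.
Summing over the $u$ that occur for this $t$, we get
\[
 \sum\frac{f(u)}u\le Y^{-\beta/2}\sum\frac{f(u)}{u^{1-\beta}}
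 \ll e^{-\Lambda t}\,\frac{\log Y}t.
\]
By \eqref{eq:selberg} with $y=Y^{1/(t+1)}$, this value of $t$ contributes
\[
 \ll C_0^t\bigl(Ae^{-\Lambda t}+EY^2\log Y\bigr)
 \le Ae^{-t}+EY^{17/8}\log Y.
\]
The sum over $t$ is $O(A+EY^3)$.

\smallskip
Since $D=Y^4$, the four cases together give the lemma.
\end{proof}

We shall apply it to the representation numbers
\[
 \rho_T(k):=\#\{\by\in\Z^2:|\by|\le T,\ B(\by)=k\}.
\]
Write $\log^+t=\max\{0,\log t\}$.

\begin{lem}\label{lem:representations}
We have $\rho_T(0)=1$. There is a function $f$, depending only on $B$ and
satisfying the hypotheses of Lemma~\ref{lem:sieve}, such that
\[
 \rho_T(k)\ll f(|k|)\bigl(1+\log^+(T^2/|k|)\bigr)\qquad(k\ne0,\ T\ge1).
\]
\end{lem}

\begin{proof}
Write $B=ay_1^2+by_1y_2+cy_2^2$ and $\Delta=b^2-4ac$. Since $\Delta$ is not
a square, $a\ne0$ and $B$ vanishes on $\Z^2$ only at the origin. Let $\chi$
be the quadratic character of the field $\Q(\sqrt\Delta)$.

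If $B(\by)=k\ne0$ and $|\by|\le T$, then the algebraic integer
$\zeta=2ay_1+by_2+y_2\sqrt\Delta$ has norm $4ak$. It determines $\by$, and
both of its conjugates are $O(T)$. There are $(1*\chi)(4|ak|)$ ideals of
norm $4|ak|$. If $\Delta<0$, each has at most six generators. If $\Delta>0$,
the generators of an ideal differ by a sign and a power of the fundamental
unit. Since $|k|/T\ll|\zeta|\ll T$, only $O(1+\log^+(T^2/|k|))$ of them can
occur.

Define the multiplicative function $f$ by $f(p^\nu)=\nu+1$ if $p\mid4a$, and
$f(p^\nu)=(1*\chi)(p^\nu)$ otherwise. Then $0\le f\le\tau$ and
\[
 (1*\chi)(4|ak|)\le\tau(4|a|)\,f(|k|).
\]
Condition \eqref{eq:prime-sum} holds because $\sum_p\chi(p)/p$ converges.
\end{proof}

\section{The lower bound}\label{sec:lower}

Fix $v\in\cV$ and $0<v'<v$. Choose $0<\sigma<1/2$ so small that
\[
 \frac{v-3\sigma}{1+2\sigma}>v'.
\]
By the definition of $\cV$, there is a sequence of numbers $U\to\infty$
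satisfying \eqref{eq:good-scale}. All limits in this section are taken along
this sequence. Define $T$ and $\delta$ by \eqref{eq:parameters}, so that
\begin{equation}\label{eq:delta}
 \delta<T^{-v'}.
\end{equation}

Let $J$ be an open interval of length at most $1/2$. Put
\[
 \mathcal X_T:=\{\bx\in\Z^n:|\bx|\le T,\ Q(\bx)\in J\},
 \qquad
 G_T:=Q(\mathcal X_T)+[-\delta,\delta].
\]

\begin{prop}\label{prop:nonconcentration}
There is a constant $C$, depending only on $Q$ and $\sigma$, such that
\[
 \#\mathcal X_T\le C\,\Leb(G_T)\,T^s+o(T^s).
\]
The rate of convergence in the error term may depend on $J$.
\end{prop}

\begin{proof}
Implied constants may depend on $\sigma$, but not on $J$. We take $T$ large
in terms of $J$ and $\sigma$.

The set $G_T$ lies in an interval of length one. The function
$g=\mathbf1_{G_T}*\varphi_\delta$ takes values in $[0,1]$ and equals $1$ on
$Q(\mathcal X_T)$. It is supported within distance $2\delta$ of $J$. Hence
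\begin{equation}\label{eq:count}
 \#\mathcal X_T\le\sum_{|\bz|\le T}\ \sum_{k\in\Z}\rho_T(k)\,g(P(\bz)+k).
\end{equation}

For $0<\mu\le1$, we have
\begin{equation}\label{eq:sublevel}
 \#\{\bz:|\bz|\le T,\ |P(\bz)|\le\mu T^2\}\ll\mu^{1/2}T^s+T^{s-1}.
\end{equation}
Indeed, once $z_2,\dots,z_s$ are fixed, $z_1^2$ is confined to an interval
of length $O(\mu T^2)$.

Put $\kappa=\sigma/(32s)$. Partition $\Z^s\cap[-T,T]^s$ into
$O(T^{s\kappa})$ boxes of side at most $T^{1-\kappa}$. On each box, $P$
varies by $O(T^{2-\kappa})$. Call a box \emph{low} if it contains a point
with $|P(\bz)|\le T^{2-\kappa/2}$, and \emph{high} otherwise.

\smallskip
\noindent\emph{Low boxes.}
By \eqref{eq:sublevel}, the low boxes contain $O(T^{s-\kappa/4})$ points in
total. For each $\bz$, at most one $k$ has $g(P(\bz)+k)\ne0$. For this $k$,
Lemma~\ref{lem:representations} gives $\rho_T(k)\ll T^{\kappa/8}$. So the
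low boxes contribute $o(T^s)$ to \eqref{eq:count}.

\smallskip
\noindent\emph{High boxes.}
Let $\cB$ be a high box, and put
\[
 a_k=\sum_{\bz\in\cB}g(P(\bz)+k),
 \qquad
 L_\cB=\min_{\bz\in\cB}\bigl(1+\log^+(T^2/|P(\bz)|)\bigr).
\]
If $a_k\ne0$, then $|k|$ is within a factor of two of $|P(\bz)|$ for every
$\bz\in\cB$. In particular $1\le|k|\le T^3$, and
Lemma~\ref{lem:representations} gives $\rho_T(k)\ll f(|k|)L_\cB$.

We apply Lemma~\ref{lem:sieve} with
\[
 b_k=a_k+a_{-k},\qquad X=T^3,\qquad\theta=\sigma/96.
\]
Since $T\le U^2$, we have $D=X^\theta\le U^{\sigma/16}$. By
Proposition~\ref{prop:level}, the hypothesis of the lemma holds with
\[
 A=\Leb(G_T)\,\#\cB,\qquad E\ll T^sU^{-\sigma/4}.
\]
The contribution of $\cB$ to \eqref{eq:count} is therefore
\begin{equation}\label{eq:one-box}
 \ll L_\cB\bigl(\Leb(G_T)\,\#\cB+T^sU^{-3\sigma/16}\bigr).
\end{equation}

There are $O(T^{s\kappa})=O(U^{\sigma/16})$ boxes, and $L_\cB\ll\log T$. So
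the second terms in \eqref{eq:one-box} add up to
$O(T^sU^{-\sigma/8}\log T)=o(T^s)$. For the first terms, split the points of
the high boxes according to the dyadic size of $|P(\bz)|/T^2$. By
\eqref{eq:sublevel},
\[
 \sum_{\cB\ \mathrm{high}}L_\cB\,\#\cB
 \ll\sum_{0\le j\le\log_2T}(1+j)\bigl(2^{-j/2}T^s+T^{s-1}\bigr)\ll T^s.
\]
This proves the proposition.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Recall that $s=n-2$. The Dani--Margulis theorem and
Proposition~\ref{prop:nonconcentration} give
\[
 \liminf\Leb(G_T)\ge c\,\Leb(J),\qquad c:=\lambda/C>0.
\]
The constant $c$ does not depend on $J$. The sets $G_T$ lie in the
$\delta$-neighbourhood of $J$, and $\delta\to0$. By Fatou's lemma, the
points of $J$ that belong to infinitely many $G_T$ form a set of measure at
least $c\,\Leb(J)$.

Let $\xi$ be such a point, lying outside the countable set $Q(\Z^n)$. By
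\eqref{eq:delta}, for infinitely many $T$ there is $\bx\in\Z^n$ with
\[
 |\bx|\le T,\qquad0<|Q(\bx)-\xi|<T^{-v'}.
\]
Infinitely many different vectors $\bx$ must occur, so $w_Q(\xi)\ge v'$.

Thus the Borel set $\{\xi:w_Q(\xi)\ge v'\}$ has relative measure at least
$c$ in every interval of length at most $1/2$. Its complement has no density
points, and is therefore null. Letting $v'\to v$ and then $v\to w(\ba)$
along sequences, we obtain $w_Q(\xi)\ge w(\ba)$ for almost every $\xi$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

\subsection{A series criterion}

The proof gives up a factor $U^{3\sigma}$ in the length of the target
intervals. This is what provides a level of distribution for the sieve, so
the method cannot detect logarithmic factors.

A zero--one law would have to account for the sparsity of the integers
represented by $B$. Sums of two squares up to $X$ have density of order
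$(\log X)^{-1/2}$, which suggests the following problem.

\begin{question}
Let $\alpha>0$ be badly approximable, let $Q=x^2+y^2-\alpha z^2$, and let
$\psi$ be non-increasing. Is the measure of the set of $\xi$ with
$|Q(\bx)-\xi|<\psi(|\bx|)$ infinitely often decided by the convergence of
\[
 \sum_{j\ge1}\frac{2^j\psi(2^j)}{\sqrt j}\,?
\]
\end{question}

\subsection{The rational binary summand}

The form $B$ plays two roles. Its integrality makes the problem periodic,
which is used in Lemma~\ref{lem:cover} and Proposition~\ref{prop:level}. Its
anisotropy bounds the representation numbers by a multiplicative function of
bounded mean.

The second property fails for $B=y_1y_2$. In that case one must count
divisors of $k$ in a window near $\sqrt{|k|}$, and Lemma~\ref{lem:sieve}
does not do this with a bounded loss. For a form such as
$x^2+\sqrt2y^2-\sqrt3z^2$ the first property is unavailable as well.

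\begin{question}
Is $w_Q(\xi)=1$ for almost every $\xi$, for every irrational indefinite
ternary form $Q$?
\end{question}

\subsection{Non-diagonal forms}

Sections~\ref{sec:sieve} and~\ref{sec:lower} use the shape of $P$ only
through Proposition~\ref{prop:level} and the elementary estimate
\eqref{eq:sublevel}. A corresponding mean value estimate for a non-diagonal
form $P$ would therefore give a lower bound for the almost-sure exponent of
$B+P$. Weyl differencing leads in that case to a count of small values
modulo one of the bilinear form attached to $P$. It would be interesting to
obtain the optimal bound for this count when the coefficients of $P$ are
algebraic.

\end{document}
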